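\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\vNC}{\widehat{\NC}}

\title{Fractal dimensions of the space-time difference profile\\
in the directed landscape via shear invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed landscape $\cL$ is the scaling limit of several models of last passage percolation. Its difference profile $\cD(x,t)=\cL(-1,0;x,t)-\cL(1,0;x,t)$ is locally constant away from a random fractal set. Ganguly and Zhang proved that the non-constancy sets of $\cD(\cdot,\cdot)$ and $\cD(0,\cdot)$ almost surely have Hausdorff dimensions $5/3$ and $2/3$. Their proof compares the level curves of $\cD$ with semi-infinite geodesics and constructs a local time for the latter.

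We give a short proof of both theorems by the second moment method. Shear invariance bounds the conditional mean of a spatial increment of $\cD$ by the mean gap between two geodesics, and this yields the required two-time estimate. The lower bounds use only basic properties of $\cL$ from the paper that constructed it.
\end{abstract}

\tableofcontents

\section{Introduction}

In last passage percolation, directed paths collect weight from a random environment in the plane, and one studies the heaviest path between two points. Such models are expected to lie in the Kardar-Parisi-Zhang (KPZ) universality class, in which optimal weights fluctuate with exponent $1/3$ and optimal paths wander with exponent $2/3$. Their conjectural common limit is the directed landscape, constructed by Dauvergne, Ortmann and Vir\'ag \cite{DOV}. It is scale invariant, and many of its exceptional sets are fractals. This paper concerns two of them, whose dimensions were found by Ganguly and Zhang \cite{GZ}.

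\subsection{Directed landscape}

Let $\R^4_\uparrow=\{(x,s;y,t)\in\R^4:s<t\}$. The directed landscape is a random continuous function $\cL:\R^4_\uparrow\to\R$, whose value $\cL(x,s;y,t)$ is the passage time from $(x,s)$ to $(y,t)$. Its restrictions to time intervals with disjoint interiors are independent, and
\begin{equation}\label{eq:comp}
\cL(x,r;y,t)=\max_{z\in\R}\big[\cL(x,r;z,s)+\cL(z,s;y,t)\big],\qquad r<s<t.
\end{equation}
A continuous path $\pi:[s,t]\to\R$ is a \emph{geodesic} if, for every partition $s=t_0<\dots<t_k=t$, the passage times $\cL(\pi(t_{i-1}),t_{i-1};\pi(t_i),t_i)$ sum to $\cL(\pi(s),s;\pi(t),t)$. For fixed $(x,s;y,t)\in\R^4_\uparrow$ there is almost surely exactly one geodesic from $(x,s)$ to $(y,t)$ \cite[Theorem 1.7]{DOV}. We call it $\pi_{(x,s;y,t)}$.

\medskip\noindent\textbf{Difference profile:}
On the half plane $\HH=\R\times(0,\infty)$, set
\[
\cD(x,t)=\cL(-1,0;x,t)-\cL(1,0;x,t).
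\]
Basu, Ganguly and Hammond \cite{BGH} introduced this function at a fixed time. They showed that $\cD(\cdot,t)$ is monotone and is locally constant off a set of Hausdorff dimension $1/2$. That set was then related to disjoint geodesics in \cite{BaGH} and to Brownian local time in \cite{GH}.

At a fixed time, the lower bound on the dimension follows from H\"older continuity. In the time direction $\cD$ is not monotone, and H\"older continuity gives only $1/3$, whereas the answer found in \cite{GZ} is $2/3$. Our purpose is to reach the sharp lower bounds by a direct argument.

Among later works, Bhatia \cite{Bha} studied a difference profile along a geodesic, where monotonicity is restored. Dauvergne \cite{Dau} computed the dimensions of the related sets of geodesic stars in a metric adapted to KPZ scaling; a dimension in that metric does not determine the Euclidean one. We know of no earlier proof of the two theorems below other than that of \cite{GZ}.

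\section{Main results}

\subsection{Dimensions of the non-constancy sets}

Let $\NC$ be the set of points of $\HH$ that have no neighborhood on which $\cD$ is constant. Let $\vNC$ be the set of times $t>0$ that have no neighborhood on which $\cD(0,\cdot)$ is constant. We write $\dim$ for Hausdorff dimension. We prove the two main theorems of \cite{GZ}, which carry the same numbers there.

\begin{theorem}\label{thm:2d}
With probability one, $\dim\NC=5/3$.
\end{theorem}

\begin{theorem}\label{thm:1d}
With probability one, $\dim\vNC=2/3$.
\end{theorem}

The main tool of \cite{GZ} is the geodesic local time, which is also used there to show that the zero set of a semi-infinite geodesic has dimension $1/3$. We bypass this tool, and we neither use nor reprove those results about geodesics.

\subsection{Key ideas in the proofs}

The difficulty lies in the lower bounds. For small $w>0$, consider the nonnegative density
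\[
\rho_w(t)=w^{-1}\big[\cD(0,t)-\cD(wt,t)\big].
\]
Up to normalization and centering, this is the density used in \cite{GZ}. There the measures $\rho_w(t)\,dt$ are shown to converge, and the limit is written as an integral of local times of level curves of $\cD$. These curves are compared with a competition interface, which by a duality inherited from exponential last passage percolation has the law of a semi-infinite geodesic. A separate resampling argument in the Airy line ensemble shows that the limit is not zero.

We replace all of these steps by two moment bounds: for $1\le s<t\le2$ and any $\eta>0$,
\begin{equation}\label{eq:outline}
\E[\rho_w(t)]=4,\qquad \E[\rho_w(s)\rho_w(t)]\le C_\eta(t-s)^{-1/3-\eta}.
\end{equation}
The first is immediate. With the second, the energy method gives both non-degeneracy and the dimension $1-1/3$, and subsequential limits suffice.

\medskip\noindent\textbf{The two-time estimate:}
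Condition on $\cL$ up to time $s$, and put $\tau=t-s$. In law, moving the endpoint $y$ in \eqref{eq:comp} only adds an affine function of $z$ to the expression being maximized. So the conditional mean of the slope of a passage time is governed by the mean position of the geodesic at time $s$. The link between a linear perturbation and the mean location of a maximum is known; see Pimentel \cite{Pim}. We apply it to the two passage times in $\cD$ and subtract. This bounds the conditional mean of $\rho_w(t)$ by $2t/\tau$ times the mean gap, at time $s$, between two geodesics that end close together at time $t$. The gap is at most of order $\tau^{2/3}$, which explains the factor $\tau^{-1/3}$ in \eqref{eq:outline}.

\medskip\noindent\textbf{From one ray to all rays:}
Shears fix the sources $(\pm1,0)$ and permute the rays $\{(ct,t):t>0\}$. Hence a property of $\NC$ holds almost surely on the vertical ray exactly when, almost surely, it holds on almost every ray. We use this in one direction to show that $\vNC$ coincides with
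\[
T=\{t>0:(0,t)\in\NC\},
\]
which is the set that the energy method detects. In the other direction, together with Marstrand's slicing inequality, it gives $\dim\NC\ge1+2/3$.

\medskip
Some steps come from \cite{GZ}: the proof of the upper bounds, which builds on \cite{BGH,Ham}, and the scaling argument that raises a positive probability to one. The passage from almost every point to a fixed point by invariance also appears there, with translations in place of shears. We give all of these steps in full, and no statement of \cite{GZ} is assumed.

\medskip\noindent{\large\textbf{Organization of the paper.}}
Section \ref{sec:prelim} lists the results that we quote. Section \ref{sec:two} proves \eqref{eq:outline}. Theorem \ref{thm:1d} is proved in Section \ref{sec:1d}, and Theorem \ref{thm:2d} in Section \ref{sec:2d}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\eta\in(0,1/10)$ is arbitrary and $\|\cdot\|_p$ is the $L^p(\PP)$ norm. The constant $C$ may change from line to line. It depends only on $\eta$ and, where they appear, on $p$ and a compact set $K$. We abbreviate
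\[
\pi^{\pm}_{x,t}=\pi_{(\pm1,0;x,t)},\qquad
\cA(x,s;y,t)=\cL(x,s;y,t)+\frac{(x-y)^2}{t-s}.
\]

\subsection{Basic properties of the directed landscape}

Let $\cF_s$ be generated by the restriction of $\cL$ to the time interval $[0,s]$. The $\sigma$-algebra $\cF_{0+}=\bigcap_{s>0}\cF_s$ is trivial. Indeed, it is independent of the restriction of $\cL$ to $[\delta,\infty)$ for every $\delta>0$, and by continuity these restrictions together determine every event of $\cF_1$.

\begin{lemma}[{\cite[Lemma 10.2]{DOV}}]\label{lem:sym}
The law of $\cL$ is invariant under translations of space and time. For $c\in\R$ and $\lambda>0$, it is also the law of each of
\begin{align*}
\cL^{[c]}(x,s;y,t)&=\cL(x+cs,s;y+ct,t)+2c(y-x)+c^2(t-s),\\
\cL_\lambda(x,s;y,t)&=\lambda^{-1}\cL(\lambda^2x,\lambda^3s;\lambda^2y,\lambda^3t).
\end{align*}
\end{lemma}

Combining translations and shears, we see that for fixed $s<t$ the process $\cA(x,s;y,t)$ is stationary under separate shifts of $x$ and $y$. Its one-point law is a scaled GUE Tracy-Widom law, which has all moments. Therefore
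\begin{equation}\label{eq:mean}
\cD(x,t)=\cA(-1,0;x,t)-\cA(1,0;x,t)-4x/t,\qquad \E[\cD(x,t)]=-4x/t.
\end{equation}
The terms added in $\cL^{[c]}$ telescope along any path. So replacing $\cL$ by $\cL^{[c]}$ replaces
\begin{equation}\label{eq:shear}
\cD(x,t)\ \text{ by }\ \cD(x+ct,t)+4c,\qquad\text{and}\qquad
\pi^\pm_{x,t}(s)\ \text{ by }\ \pi^\pm_{x+ct,t}(s)-cs.
\end{equation}

For intervals $I=[x_1,x_2]$ and $J=[y_1,y_2]$, and $t>0$, put
\[
Q_t(I,J)=\cL(x_1,0;y_1,t)+\cL(x_2,0;y_2,t)-\cL(x_1,0;y_2,t)-\cL(x_2,0;y_1,t).
\]
This is additive under subdivision of either interval, and $Q_t([-1,1],J)=\cD(y_1,t)-\cD(y_2,t)$. The next statement is the quadrangle inequality.

\begin{lemma}[{\cite[Lemma 9.1]{DOV}}]\label{lem:quad}
Almost surely $Q_t(I,J)\ge0$ for all $I,J,t$. In particular, $Q_t(I,J)$ is non-decreasing in $I$ under inclusion, and $\cD(\cdot,t)$ is non-increasing.
\end{lemma}

Geodesics from a common source are ordered: for fixed $x\le y$ and $t>0$, almost surely
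\begin{equation}\label{eq:order}
\pi^+_{x,t}\le\pi^+_{y,t}\qquad\text{and}\qquad\pi^-_{x,t}\le\pi^-_{y,t}.
\end{equation}
If the order failed at some time, the two paths would meet at a later time, and exchanging their initial parts would contradict uniqueness.

\subsection{Regularity and disjointness}

We need the moduli of continuity from \cite{DOV} only in the following form.

\begin{lemma}\label{lem:reg}
Let $K\subset\HH$ be compact and $p\ge1$. For $(x,t),(y,t)\in K$ and $0\le s<t$,
\begin{align}
\|\cD(x,t)-\cD(y,t)\|_p&\le C|x-y|^{1/2-\eta},\label{eq:regD}\\
\Big\|\sup_{s\le u\le t}|\pi^\pm_{x,t}(u)-x|\Big\|_p&\le C(t-s)^{2/3-\eta}.\label{eq:regpi}
\end{align}
\end{lemma}

\begin{proof}
By \cite[Proposition 1.6]{DOV}, on a compact subset of $\R^4_\uparrow$ a spatial displacement of size $\xi$ changes $\cA$ by at most $R\xi^{1/2}\log^{1/2}(1+\xi^{-1})$, where $R$ is a random constant with all moments finite. With \eqref{eq:mean} this gives \eqref{eq:regD}.

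By \cite[Theorem 1.7]{DOV}, the geodesic $\Pi=\pi_{(0,0;0,1)}$ moves by at most $R'\xi^{2/3}\log^{1/3}(2/\xi)$ over any time increment $\xi$, where $R'$ also has all moments finite. By Lemma \ref{lem:sym}, $\pi^\pm_{x,t}(u)$ is distributed, as a process in $u$, as $t^{2/3}\Pi(u/t)$ plus the linear interpolation of its endpoints. This gives \eqref{eq:regpi}.
\end{proof}

The last input on $\cL$ is used for the upper bounds, as it is in \cite{BGH,GZ}. It is the two-path case of Hammond's estimate \cite[Theorem 1.1]{Ham}, in its form for the directed landscape.

\begin{theorem}[{\cite[Theorem 1.16]{BaGH}}]\label{thm:disj}
For $r>0$, the probability that $\pi_{(-r,0;-r,1)}$ and $\pi_{(r,0;r,1)}$ are disjoint is at most $Cr^{3/2-\eta}$.
\end{theorem}

\subsection{Hausdorff dimension}

The $\alpha$-energy of a measure $\mu$ on $\R$ is $\cI_\alpha(\mu)=\iint|t-s|^{-\alpha}\mu(ds)\mu(dt)$. It is lower semicontinuous under weak convergence of finite measures on a compact interval. We use two classical facts, due to Frostman and Marstrand.

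\begin{lemma}[{\cite[Theorem 4.13 and Corollary 7.10]{Fal}}]\label{lem:dim}
\leavevmode
\begin{enumerate}[(a)]
\item If a compact set $S\subset\R$ carries a nonzero finite measure of finite $\alpha$-energy, then $\dim S\ge\alpha$.
\item If $A\subset\R^2$ is Borel, then $\dim\{t:(c,t)\in A\}\le\max(0,\dim A-1)$ for almost every $c\in\R$.
\end{enumerate}
\end{lemma}

\section{Two-time correlations of the difference profile}\label{sec:two}

For $a<b$, let
\[
\Delta_t(a,b)=\cD(at,t)-\cD(bt,t)
\]
be the drop of $\cD(\cdot,t)$ between the rays of slopes $a$ and $b$. It is nonnegative and additive in $[a,b]$, and \eqref{eq:mean} gives
\begin{equation}\label{eq:first}
\E[\Delta_t(a,b)]=4(b-a).
\end{equation}
The goal of this section is the following bound.

\begin{prop}\label{prop:two}
For $1\le s<t\le2$ and $0<w\le1$,
\[
\E[\Delta_s(0,w)\Delta_t(0,w)]\le Cw^2(t-s)^{-1/3-\eta}.
\]
\end{prop}

Fix such $s,t$ for the rest of the section, and let $\tau=t-s$.

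\subsection{The conditional mean of an increment}

Define the gap
\[
G(a,b)=\pi^+_{bt,t}(s)-\pi^-_{at,t}(s).
\]

\begin{lemma}\label{lem:key}
For $a<b$, almost surely
\[
\E[\Delta_t(a,b)\mid\cF_s]\le\frac{2t(b-a)}{\tau}\,\E[G(a,b)\mid\cF_s].
\]
\end{lemma}

\begin{proof}
Write $h^\pm(x)=\cL(\pm1,0;x,t)$. Fix a sign and any $x,y\in\R$, and consider
\[
H=\sup_{z\in\R}\Big[\cL(\pm1,0;z,s)+\cA(z,s;y,t)-\frac{(z-x)^2}{\tau}\Big].
\]
If $\cA(\cdot,s;y,t)$ were replaced by $\cA(\cdot,s;x,t)$, this would be $h^\pm(x)$, by \eqref{eq:comp}. These two processes have the same law, and each is independent of $\cF_s$. Hence $H$ is integrable and $\E[H\mid\cF_s]=\E[h^\pm(x)\mid\cF_s]$.

On the other hand, taking $z$ to be $Z=\pi^\pm_{y,t}(s)$ in the supremum gives
\[
H\ge h^\pm(y)+\frac{(Z-y)^2-(Z-x)^2}{\tau}=h^\pm(y)-\frac{y-x}{\tau}(2Z-x-y).
\]
It follows that
\[
\E[h^\pm(y)-h^\pm(x)\mid\cF_s]\le\frac{y-x}{\tau}\,\E\big[2\pi^\pm_{y,t}(s)-x-y\mid\cF_s\big].
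\]
Apply this with the sign $+$ and $(x,y)=(at,bt)$, and then with the sign $-$ and $(x,y)=(bt,at)$. The sum of the two inequalities is the claim.
\end{proof}

\subsection{Averaging over shears}

We will have to separate $\Delta_s$ from the gap. Let $0<r\le2$ and $\Delta=\Delta_s(0,r)$, and let $Y$ be a random variable with all moments finite. Apply H\"older's inequality to $\Delta^{1-\eta}\cdot\Delta^\eta\cdot|Y|$, with exponents $1/(1-\eta)$, $2/\eta$ and $2/\eta$. By \eqref{eq:first} and \eqref{eq:regD},
\begin{equation}\label{eq:holder}
\E[\Delta_s(0,r)Y]\le\|\Delta\|_1^{1-\eta}\|\Delta\|_2^{\eta}\|Y\|_{2/\eta}\le Cr^{1-\eta}\|Y\|_{2/\eta}.
\end{equation}
With $r=w$ this loses a factor $w^{-\eta}$, which is unbounded as $w\to0$. So when $w$ is small we first average over shears to reach the scale $r\approx\tau^{2/3}$, where the loss is harmless.

\begin{proof}[Proof of Proposition \ref{prop:two}]
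Since $\eta$ is arbitrary, it is enough to prove the bound with $2\eta$ in place of $\eta$.

\medskip\noindent\textbf{Case 1: $w\ge\tau^{2/3}$.}
By \eqref{eq:holder} and \eqref{eq:regD},
\[
\E[\Delta_s(0,w)\Delta_t(0,w)]\le Cw^{1-\eta}w^{1/2-\eta}=Cw^2w^{-1/2-2\eta}\le Cw^2\tau^{-1/3-2\eta}.
\]

\noindent\textbf{Case 2: $w<\tau^{2/3}$.}
The variable $\Delta_s(0,w)$ is nonnegative and $\cF_s$-measurable, so Lemma \ref{lem:key} gives
\begin{equation}\label{eq:step}
\E[\Delta_s(0,w)\Delta_t(0,w)]\le\frac{4w}{\tau}\,\E[\Delta_s(0,w)G(0,w)].
\end{equation}
Let $n=\lceil\tau^{2/3}/w\rceil$ and $r=nw$, so that $\tau^{2/3}\le r\le2\tau^{2/3}$. By \eqref{eq:shear}, the law of the pair $(\Delta_s(c,c+w),G(c,c+w))$ does not depend on $c$. By \eqref{eq:order}, $G(c,c+w)\le G(0,r)$ almost surely when $[c,c+w]\subset[0,r]$. Summing over $c=0,w,\dots,(n-1)w$, and using that $\Delta_s$ is nonnegative and additive, we get
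\[
n\,\E[\Delta_s(0,w)G(0,w)]=\sum_c\E[\Delta_s(c,c+w)G(c,c+w)]\le\E[\Delta_s(0,r)G(0,r)].
\]
By \eqref{eq:regpi}, $\|G(0,r)\|_{2/\eta}\le rt+C\tau^{2/3-\eta}\le Cr^{1-2\eta}$. So by \eqref{eq:holder} the last expectation is at most $Cr^{2-3\eta}$. Substituting into \eqref{eq:step}, with $1/n=w/r$, gives
\[
\E[\Delta_s(0,w)\Delta_t(0,w)]\le\frac{Cw^2}{\tau}\,r^{1-3\eta}\le Cw^2\tau^{-1/3-2\eta}.\qedhere
\]
\end{proof}

\section{Hausdorff dimension of \texorpdfstring{$\vNC$}{the temporal set}: Proof of Theorem \ref{thm:1d}}\label{sec:1d}

Recall that $T=\{t>0:(0,t)\in\NC\}$. The three subsections show that, almost surely, $\dim T\le2/3$, $\dim T\ge2/3$, and $T=\vNC$. Together these prove Theorem \ref{thm:1d}.

\subsection{Proof of the upper bound}\label{ss:upper}

The upper bounds in both theorems come from one estimate, a version of the one in \cite[Section 6.5]{GZ}.

\begin{prop}\label{prop:box}
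Let $K\subset\HH$ be compact. For all small enough $\epsilon>0$ and all $(x,t)\in K$,
\[
\PP\big[\cD\text{ is not constant on }[x-\epsilon,x+\epsilon]\times[t-\epsilon,t]\big]\le C\epsilon^{1/3-\eta}.
\]
\end{prop}

We first deduce the upper bound. Cover a compact segment of the vertical ray by the interiors of $O(\epsilon^{-1})$ such boxes, and let $N_\epsilon$ count those on which $\cD$ is not constant. These boxes cover the part of $\NC$ in the segment. If $d>2/3+\eta$, then $\E[\epsilon^dN_\epsilon]\to0$. By Fatou's lemma, almost surely $\liminf\epsilon^dN_\epsilon=0$ along $\epsilon=1/n$, so that part of $\NC$ has dimension at most $d$. Taking countably many segments, and letting $\eta\to0$ and $d\to2/3$, gives $\dim T\le2/3$.

\begin{proof}[Proof of Proposition \ref{prop:box}]
We bound the probability that $\cD$ varies on a horizontal segment at time $t$, and then carry constancy from the segment down to the box.

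\medskip\noindent\textbf{Step 1.}
Let $0<r\le1$, and let $I,J$ be intervals of length $2r$. By stationarity of $\cA$, the variable $Q_t(I,J)$ has the law of $Q_t([-r,r],[-r,r])$; the parabolic terms contribute $8r^2/t$ to both. If $\pi_{(-r,0;-r,t)}$ and $\pi_{(r,0;r,t)}$ meet, then exchanging them at a meeting point shows that $Q_t([-r,r],[-r,r])\le0$. So Theorem \ref{thm:disj} and scaling give $\PP[Q_t(I,J)>0]\le Cr^{3/2-\eta}$. Now take $J=[x-r,x+r]$ and cover $[-1,1]$ by $\lceil1/r\rceil$ adjacent intervals $I$. Additivity and Lemma \ref{lem:quad} yield
\begin{equation}\label{eq:segment}
\PP[\cD(x-r,t)\ne\cD(x+r,t)]\le Cr^{1/2-\eta}.
\end{equation}

\noindent\textbf{Step 2.}
Take $r=\epsilon^{2/3-\eta}$, which is at least $2\epsilon$ for small $\epsilon$. Let $\gamma_1=\pi^+_{x-r,t}$ and $\gamma_2=\pi^-_{x+r,t}$. Apply Markov's inequality and \eqref{eq:regpi}, with $p=2/\eta$ and with $\eta/2$ in place of $\eta$. Outside an event of probability $C\epsilon$, each of these paths stays within $r/2$ of its final position during $[t-\epsilon,t]$. In that case $\gamma_1(s)\le y\le\gamma_2(s)$ for every $(y,s)$ in the box.

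For $0<s<t$, the passage time from $(1,0)$ to $(x-r,t)$ equals the one to $(\gamma_1(s),s)$ plus $\cL(\gamma_1(s),s;x-r,t)$. For the source $(-1,0)$, the same holds with ``is at least'' in place of ``equals'', by \eqref{eq:comp}. Hence $\cD(\gamma_1(s),s)\le\cD(x-r,t)$, and in the same way $\cD(\gamma_2(s),s)\ge\cD(x+r,t)$. So for $(y,s)$ in the box, monotonicity gives
\[
\cD(x+r,t)\le\cD(\gamma_2(s),s)\le\cD(y,s)\le\cD(\gamma_1(s),s)\le\cD(x-r,t).
\]
By \eqref{eq:segment}, the probability in the proposition is therefore at most $C\epsilon+Cr^{1/2-\eta}\le C\epsilon^{1/3-2\eta}$. As $\eta$ is arbitrary, this completes the proof.
\end{proof}

\subsection{Proof of the lower bound}

\begin{prop}\label{prop:lower}
Almost surely, $\dim T\ge2/3$.
\end{prop}

\begin{proof}
Fix $0<\alpha<2/3$. It suffices to show that $\dim T\ge\alpha$ almost surely.

\medskip\noindent\textbf{Step 1: positive probability.}
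For $n\in\N$, let $\kappa_n$ be the measure on $[1,2]$ with density $n\Delta_t(0,1/n)$, and let $m_n$ be its total mass. Then $\E[m_n]=4$ by \eqref{eq:first}. Proposition \ref{prop:two}, with $\eta<2/3-\alpha$, shows that
\[
B:=\sup_n\E[\cI_\alpha(\kappa_n)]\le C\int_1^2\!\!\int_1^2|t-s|^{-\alpha-1/3-\eta}\,ds\,dt<\infty.
\]
Since $m_n^2\le\cI_\alpha(\kappa_n)$, the Paley-Zygmund inequality gives $\PP[m_n\ge2]\ge4/B$. Markov's inequality gives $\PP[\cI_\alpha(\kappa_n)>B^2]\le1/B$. Hence the event
\[
\cE=\{m_n\ge2\text{ and }\cI_\alpha(\kappa_n)\le B^2\text{ both hold for infinitely many }n\}
\]
has probability at least $3/B$. On $\cE$, a subsequence of the $\kappa_n$ converges weakly to a measure of mass at least $2$ and $\alpha$-energy at most $B^2$. This measure is carried by
\[
S=\bigcap_{n\in\N}\overline{\{t\in[1,2]:\Delta_t(0,1/n)>0\}},
\]
because these closed sets decrease in $n$ and the $n$-th one carries $\kappa_n$. By Lemma \ref{lem:dim}(a), $\dim S\ge\alpha$ on $\cE$.

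\medskip\noindent\textbf{Step 2: probability one.}
Here we argue as in \cite[Section 8.4]{GZ}. For $0<\lambda\le1$, define $\Delta^\lambda$, $\cE_\lambda$ and $S_\lambda$ as above, with $\cL_\lambda$ in place of $\cL$. By Lemma \ref{lem:quad},
\[
\lambda\,\Delta^\lambda_t(0,w)=Q_{\lambda^3t}\big([-\lambda^2,\lambda^2],[0,\lambda^2wt]\big)\le\cD(0,\lambda^3t)-\cD(\lambda^2wt,\lambda^3t).
\]
So if $t\in S_\lambda$, then every neighborhood of $(0,\lambda^3t)$ contains a horizontal segment on which $\cD$ is not constant. Thus $\lambda^3S_\lambda\subset T$, and $\dim T\ge\alpha$ on $\cE_\lambda$.

Each $\cE_\lambda$ lies in $\cF_{2\lambda^3}$ and has probability at least $3/B$. The event that $\cE_{1/k}$ occurs for infinitely many $k\in\N$ therefore lies in $\cF_{0+}$ and has probability at least $3/B$. Since $\cF_{0+}$ is trivial, its probability is one.
\end{proof}

\subsection{Constancy in time and constancy in the plane}

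It remains to exclude that $\cD(0,\cdot)$ is constant near a time $t$ although $(0,t)\in\NC$. By monotonicity, this can happen on only a few of the rays.

\begin{lemma}\label{lem:equal}
Almost surely, $\vNC=T$.
\end{lemma}

\begin{proof}
Clearly $\vNC\subset T$. For the converse, let $F(c,t)=\cD(ct,t)$, and fix $J=[q,q']$ with rational $0<q<q'$. Call $c\in\R$ \emph{exceptional} if
\begin{enumerate}[(i)]
\item $F(\cdot,q)$ is constant on a neighborhood of $c$;
\item $F(c,\cdot)$ is constant on $J$;
\item there is no $\delta>0$ such that $F$ is constant on $[c-\delta,c+\delta]\times J$.
\end{enumerate}
An open interval on which $F(\cdot,q)$ is constant contains at most two exceptional points. Indeed, suppose that it contained three, $c_1<c_2<c_3$. By (ii), $F(c_1,\cdot)$ and $F(c_3,\cdot)$ would equal the same constant on $J$. By monotonicity, $F$ would then be constant on $[c_1,c_3]\times J$, contradicting (iii) for $c_2$. By (i), every exceptional point lies in such an interval with rational endpoints. So there are only countably many exceptional points.

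By \eqref{eq:shear}, the probability that $c$ is exceptional does not depend on $c$. The three conditions are jointly measurable in $c$ and $\cL$, since $F$ is continuous. Fubini's theorem now shows that this probability is zero. In particular, $0$ is almost surely not exceptional.

Letting $r\to0$ in \eqref{eq:segment} shows that (i) holds almost surely at $c=0$. So almost surely, for every rational $J$, if $\cD(0,\cdot)$ is constant on $J$ then (iii) fails at $c=0$, and hence no interior point of $J$ belongs to $T$. Every positive $t\notin\vNC$ is interior to such a $J$. Thus $T\subset\vNC$.
\end{proof}

\section{Hausdorff dimension of \texorpdfstring{$\NC$}{NC}: Proof of Theorem \ref{thm:2d}}\label{sec:2d}

\subsection{Proof of the lower bound}

Let $A=\{(c,t)\in\HH:(ct,t)\in\NC\}$, which is relatively closed in $\HH$. The map $(c,t)\mapsto(ct,t)$ is a diffeomorphism of $\HH$, so $\dim A=\dim\NC$.

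By \eqref{eq:shear}, the slice $\{t:(c,t)\in A\}$ is the set $T$ for the landscape $\cL^{[c]}$. Proposition \ref{prop:lower} provides a measurable set of landscapes, of full probability, on which $\dim T\ge2/3$. For each $c$, the landscape $\cL^{[c]}$ lies in this set almost surely. By Fubini's theorem, almost surely it does so for almost every $c$. Lemma \ref{lem:dim}(b) then gives $\dim A-1\ge2/3$, that is, $\dim\NC\ge5/3$.

\subsection{Proof of the upper bound}

Cover a compact subset of $\HH$ by the interiors of $O(\epsilon^{-2})$ boxes of the form in Proposition \ref{prop:box}. The expected number of them on which $\cD$ is not constant is at most $C\epsilon^{-5/3-\eta}$. As in Section \ref{ss:upper}, Fatou's lemma shows that the part of $\NC$ in this compact set almost surely has dimension at most $5/3+\eta$. Exhausting $\HH$ by countably many compact sets and letting $\eta\to0$ gives $\dim\NC\le5/3$. This completes the proof of Theorem \ref{thm:2d}. \qed

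\end{document}
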